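\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}

\title{Counterfactual quantum key distribution with laser pulses:
general security and a key rate linear in the transmittance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In counterfactual quantum key distribution, key bits are triggered by
light that stays in the receiver's station. We prove that the
laser-pulse scheme is composably secure against coherent attacks, with
a finite key, threshold detectors and no decoy states. The proof allows
probes of any photon number to be sent into the remote mirror, and it
needs no limit on the channel loss. It also covers a one-way layout in
which a laser replaces the mirror. The key rate then becomes linear in
the transmittance, whereas the usual round-trip layout is at best
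quadratic. An explicit attack attains our asymptotic rate formula in
the high-loss limit.
\end{abstract}
\pacs{03.67.Dd}

\maketitle \noindent

Quantum key distribution (QKD) lets Alice and Bob share a key that is
secret from an eavesdropper, Eve, who is limited only by quantum
mechanics \cite{BB84}. Most systems use attenuated lasers. Their
multi-photon pulses invite photon-number splitting (PNS) \cite{BLMS},
which is usually countered with decoy states \cite{Decoy}. Noh
\cite{Noh} proposed a protocol based on interaction-free measurement
\cite{EV}, in which a key bit arises when Bob blocks one arm of Alice's
interferometer and she detects a photon from the other arm. Ren, Wu, Wu
and Zeng \cite{Ren} ran it with laser pulses over 12.5~km, and other
demonstrations followed \cite{Exp}. Ren \emph{et al.} analyzed two
particular attacks. They found that the information gained by passive
PNS saturates as the loss grows. Yin \emph{et al.} proved asymptotic
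security for single photons, assuming that Trojan-horse light is
detected \cite{Yin10}, and for laser pulses against collective attacks
\cite{Yin12}. Other work raised the efficiency \cite{Eff}, or described
attacks through Trojan-horse light \cite{Zhang}, uncompensated loss
\cite{Li} and detector blinding \cite{Navas}. Two problems remain. We
know of no proof for the laser scheme against coherent attacks or with
a finite key. Moreover, the light must cross the fiber twice, so the
rate falls as $\eta^2$ with the one-way transmittance $\eta$.

In this letter, we solve both problems. We show that Alice's total
count rate certifies that the blocked channel is dark. When it is, Eve
cannot choose which rounds enter the key. This gives one finite-key
proof for Noh's round-trip layout and for a one-way layout whose rate
is proportional to $\eta$. The one-way layout draws on two earlier
ideas. Rao, Banerjee and Srikanth \cite{Rao} showed that counterfactual
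detection survives when self-interference is replaced by interference
between identical particles. Koashi \cite{Koashi} obtained a linear
asymptotic rate for a non-counterfactual protocol with a phase-locked
local laser. Our proof adapts tagging and fidelity arguments
\cite{GLLP}, operator inequalities for phase errors \cite{Matsuura},
and products of test factors \cite{ZGK}.

The system is as follows. In each of $N$ rounds, Alice and Bob choose
independent uniform bits $a$ and $b$, which label two orthogonal
polarizations. We call a round \emph{matched} if $a=b$. Passive optics
in Alice's station, which may depend on $a$, admit part of the incoming
light to a beam splitter, where it meets a local coherent pulse. A
fraction $T\in(0,1)$ of the admitted light goes to a threshold detector
D$_2$, and the rest goes to D$_1$. The detectors have independent
dark-count probabilities $d_1,d_2$ and a common efficiency $\eta_d$. We
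count this efficiency as a loss in front of the beam splitter, after
which the local pulse has mean photon number $\nu$. If the admitted
light is vacuum, the probabilities of no click and of a click of D$_2$
alone are
\begin{equation}
\begin{aligned}
c&=(1-d_1)(1-d_2)e^{-\nu},\\
f&=(1-d_1)e^{-T\nu}\bigl[1-(1-d_2)e^{-(1-T)\nu}\bigr].
\end{aligned}
\label{cf}
\end{equation}

In layout I (round trip), Alice launches the coherent state
$\ket{\sqrt\mu e^{i\theta}}$ in polarization $a$. The phase $\theta$
is uniform, secret, new in each round, and shared by the local pulse.
Bob sends polarization $b$ to a detector D$_3$ and returns the other.
Eve may feed his station with any state. We describe it by isometries
$V_b$ that act once per round and satisfy
\begin{equation}
V_0\ket{\vac}=V_1\ket{\vac},\qquad
\sum_b V_b^\dagger DV_b\ge\eta_3Q_B .
\label{bob}
\end{equation}
Here $D$ projects on a recorded click of D$_3$, and $Q_B$ projects on
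non-vacuum inputs. A polarizing switch with a threshold detector of
efficiency $\eta_3>0$ obeys Eq.~(\ref{bob}), since any occupied
polarization reaches D$_3$ for one value of $b$.

In layout II (one way), Bob launches $\ket{\sqrt\mu}$ in polarization
$b$. Alice blocks polarization $a$, and she rotates the other onto the
polarization of her local pulse. The two lasers are locked to a public
phase reference. Tampering with the reference is equivalent to a phase
shift of the signal \cite{Koashi}, which Eve may apply anyway.

In both layouts the local pulse is set to cancel the arriving pulse at
D$_2$ when $a\ne b$. Ideally, then, D$_2$ clicks only in matched
rounds, in which the channel is cut and only local light reaches the
detectors. The launched pulse is independent of that click, so it is
empty with probability $e^{-\mu}$ in a key round. The two layouts are
thus counterfactual in the same sense, which is that of the laser
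experiment \cite{Ren}. Neither has the certainly empty channel of the
single-photon protocol.

Eve controls the whole channel and may treat all rounds jointly. We
trust the device model above, and assume that nothing else leaves the
stations. Detector blinding, probing of Alice's optics or of the
lasers, and repeated passes through Bob's switch within one round are
outside the model. So is a local pulse that has first traveled the
fiber, as in the self-compensating interferometer of Ref.~\cite{Ren}.

After all $N$ rounds the clicks are announced over an authenticated
channel. Both bits are disclosed wherever D$_1$ clicked. Alice's sifted
key consists of her bits in the rounds where D$_2$ clicked and D$_1$
did not. She sends $L$ bits for error correction and a two-universal
hash of $L_v$ bits for verification. By comparing the corrected string
with his own, Bob finds the number $n_S$ of matched sifted rounds. He
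then also knows the number $n_C$ of matched rounds with any click at
Alice, and the number $n_3$ of all clicks of D$_3$. He computes
\begin{equation}
s=\frac{2n_S}{N},\quad
w=\frac{\Lambda}{c}\Bigl(\frac{2n_C}{N}-1+c\Bigr),\quad
q=\frac{2n_3}{N\eta_3},
\label{obs}
\end{equation}
where $\Lambda=[\sqrt{T(1+\nu)}+\sqrt f\,]^2$. The quantity $w$
measures the light that arrives although the channel is blocked. With
an index $z\in\{+,-,t\}$, define $\lambda_z$ by
\begin{equation}
\lambda=
\begin{cases}
(e^{-\mu}-q,\;q,\;1-e^{-\mu})&\text{in I},\\[2pt]
\bigl(\frac{1+e^{-\mu}}2,\;\frac{1-e^{-\mu}}2,\;0\bigr)&\text{in II}.
\end{cases}
\label{prior}
\end{equation}

Bob's test depends on numbers $x\in(0,\frac12)$, $A$, $B$, $\alpha$ and
$k_0$. These, together with $L$, $L_v$ and
$\varepsilon_0,\varepsilon_1\in(0,1)$, are fixed before the run. With
$\log=\log_2$, put
\begin{equation}
\begin{gathered}
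\sigma_+=\log(2-2x),\quad\sigma_-=\log(2x),\quad\sigma_t=0,\\
r_z=A-\sigma_z,\quad C_z=\frac{Br_z}{B-r_z},\quad G=\frac{B\Lambda}c .
\end{gathered}
\end{equation}
We require $B>\max(0,r_-)$, so that $B>r_z$ for all $z$ and $C_->C_+$.
Let $\tau=f(C_--C_+)/\eta_3$ in I and $\tau=0$ in II. Let
$M=\tau+\max_z\{G,|r_z-G|\}$ and $0<\alpha\le1/(2M)$. Bob accepts if
the hashes agree and $k\ge k_0$, where
\begin{equation}
\begin{aligned}
k={}&\frac N2\Bigl[As-Bw-f\sum_z\lambda_zC_z\Bigr]\\
&-\alpha(M^2n_C+\tau^2n_3)-\frac{\ln(1/\varepsilon_0)}{\alpha}.
\end{aligned}
\label{k}
\end{equation}
The two strings are then compressed to $\ell$ bits by two-universal
hashing. Our main result is the following.

\emph{In either layout and under any attack, the output is within trace
distance $2\sqrt{\varepsilon_0}+\varepsilon_1+2^{-L_v}$ of an ideal
output (an abort, or equal uniform keys independent of Eve), provided
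that}
\begin{equation}
\ell\le k_0-L-L_v-2\log\frac1{2\varepsilon_1}.
\label{length}
\end{equation}

To prove it, we first examine Alice's receiver. Let $P$ project on the
vacuum of all admitted modes, and let $Q=1-P$. A beam splitter
conserves photon number, so the measurement operator for no click is
exactly $cP$. Let $F$ be the operator for a click of D$_2$ alone. It is
at most the operator for no photon at D$_1$. That operator is
$WT^{\hat n}W^\dagger$, as one checks on coherent states. Here $\hat n$
counts the admitted photons, and $W$ is a displacement with squared
amplitude $T\nu/(1-T)$. Since $T^{\hat n}\le T+(1-T)P$ and
$\|QW\ket{\vac}\|^2\le T\nu/(1-T)$, we obtain $QFQ\le T(1+\nu)Q$.

The vector $\sqrt F\ket{\vac}$ has norm $\sqrt f$. There is therefore a
unitary $U$ such that $K=U\sqrt F$ satisfies
$K\ket{\vac}=\sqrt f\ket{\vac}$. Then $K-\sqrt f$ annihilates the
vacuum, and the triangle inequality gives
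\begin{equation}
(K-\sqrt f)^\dagger(K-\sqrt f)\le\Lambda Q .
\label{vacuum}
\end{equation}
The measured light never leaves Alice's station, so we may use $K$ as
the Kraus operator of a sifted event. We regard her input optics as a
unitary on the incoming light and vacuum ancillas, and conjugate $K$,
$P$ and $Q$ by it. These operators then depend on $(a,\theta)$, and
Eq.~(\ref{vacuum}) holds for each value. It says that sifting acts as a
multiple of the identity as long as no light is admitted.

We next keep $a$, $b$ and, in I, $\theta$ in quantum registers prepared
in uniform superpositions. They control the devices and can be measured
at the end. We hand Eve all launched pulses at the start, which only
helps her. We also postpone Alice's detections until all light has
arrived. Let $\ket m_\theta$ be the state of the phase register with
wave function $e^{im\theta}/\sqrt{2\pi}$. In I the source prepares
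\begin{equation}
\frac1{\sqrt2}\sum_{a,m}\sqrt{\frac{e^{-\mu}\mu^m}{m!}}\,
\ket a\ket m_\theta\ket{m_a},
\label{source}
\end{equation}
where $\ket{m_a}$ has $m$ photons of polarization $a$. Let $\Pi$
project on $a=b$. In II, let $\Pi_\pm$ project on
$(\ket{00}\pm\ket{11})/\sqrt2$, and let $\Pi_t=0$. In I, multiply these
$\Pi_\pm$ by $\proj0_\theta$, and let $\Pi_t=\Pi(1-\proj0_\theta)$. In
both cases $\sum_z\Pi_z=\Pi$. The outcome $-$ is a phase error, and $t$
marks a tagged round.

Consider a virtual experiment in which $a\oplus b$ is measured in every
round, and $z$ is measured in every matched sifted round. Give each
round a score $Z$ made of three terms: $r_z$ if it is matched and
sifted, $-G$ if it is matched and Alice has any click, and $-\tau$ if
D$_3$ clicks. The mean of $Z$ is the expectation of
\begin{equation}
\hat Z=\sum_zr_zK^\dagger\Pi_zK-G\,\Pi(1-cP)-\tau D .
\end{equation}
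For any vectors $y,y'$ and real $r<B$,
\begin{equation}
r\|y\|^2\le B\|y-y'\|^2+\frac{Br}{B-r}\|y'\|^2,
\label{square}
\end{equation}
because the difference is $\|(B-r)y-By'\|^2/(B-r)$. For an arbitrary
vector $\Psi$, take $r=r_z$, $y=\Pi_zK\Psi$ and $y'=\sqrt f\,\Pi_z\Psi$,
and sum over $z$. The projector $\Pi$ commutes with $K$ and $Q$, and
$B\Lambda Q=G(1-cP)-G(1-c)$. Equation~(\ref{vacuum}) therefore yields
\begin{equation}
\hat Z\le\sum_zJ_z\Pi_z-\tau D,\quad J_z=fC_z-G(1-c).
\label{oneround}
\end{equation}
The right side does not act on the light that Eve sends to Alice. Set
$O=1+\alpha(\sum_zJ_z\Pi_z-\tau D)$. Since $|\alpha Z|\le\frac12$, we
have $0\le1+\alpha\hat Z\le O$. Tensor products preserve the order of
positive operators, so for any joint state of the rounds
\begin{equation}
\mathbb E\prod_{i=1}^N(1+\alpha Z_i)
\le\langle O_1\otimes\cdots\otimes O_N\rangle .
\label{tensor}
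\end{equation}

We claim that the right side is at most $(1+\alpha\bar J)^N$, where
$\bar J=\frac12\sum_z\lambda_zJ_z$ is evaluated at $q=0$. In II the
registers are in a product state over the rounds, which Eve cannot
change. The two launched states have overlap $e^{-\mu}$. Hence
$\langle\Pi_\pm\rangle=\lambda_\pm/2$, and the claim follows.

In I we must account for Eve's probes. By Eq.~(\ref{source}), the
global state just before Bob acts in a given round has the form
\begin{equation}
\Phi=2^{-1/2}(\ket0+\ket1)_a\ket0_\theta\,\Phi_0+\Phi_1,
\label{form}
\end{equation}
where $\Phi_1$ has $m\ne0$. After he acts on any vector of this form,
$\langle\Pi_++\Pi_-\rangle=\|\Phi_0\|^2/2$ and
$\langle\Pi_t\rangle=\|\Phi_1\|^2/2$. By Eq.~(\ref{bob}),
\begin{equation}
\langle\Pi_-\rangle=\frac{\|(V_0-V_1)\Phi_0\|^2}8
\le\frac{\|Q_B\Phi\|^2}2\le\frac{\langle D\rangle}{\eta_3}.
\end{equation}
Now $J_--J_+=\tau\eta_3$. The expectation of $O$ after Bob's action is
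thus at most the expectation before it of
\begin{equation}
O'=1+\frac\alpha2\bigl[J_+\proj0_\theta+J_t(1-\proj0_\theta)\bigr].
\end{equation}
In particular $O'\ge0$. The comparison still holds when both sides are
multiplied by a positive operator on the registers of other rounds,
because the square root of that operator preserves the form
(\ref{form}). Neither Eve nor Bob's other actions touch the registers
of this round. We may therefore replace each $O_i$ by $O_i'$, going
backward from Bob's last action to his first. In the initial product
state $\langle O_i'\rangle=1+\alpha\bar J$, which proves the claim.

We apply Markov's inequality to Eq.~(\ref{tensor}), and use
$\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$. Except with probability
$\varepsilon_0$,
\begin{equation}
\sum_iZ_i\le N\bar J+\alpha\sum_iZ_i^2
+\frac{\ln(1/\varepsilon_0)}\alpha .
\end{equation}
Here $\sum_iZ_i^2\le M^2n_C+\tau^2n_3$. Also
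$\sum_iZ_i=An_S-S-Gn_C-\tau n_3$, where $S$ is the sum of $\sigma_z$
over the matched sifted rounds. Substitution of Eqs.~(\ref{obs}) and
(\ref{prior}) gives
\begin{equation}
\Pr(S<k)\le\varepsilon_0 ,
\label{tail}
\end{equation}
with $k$ evaluated at the true counts.

It remains to turn Eq.~(\ref{tail}) into secrecy. Take a purified state
of the virtual experiment just before $+$ is distinguished from $-$.
Remove its component with $S<k$. This changes it by at most
$\sqrt{\varepsilon_0}$ in trace distance. Give Eve all parities and
tags, and all bits except those of the $n$ untagged matched sifted
rounds. Fix a value of this record and of the announcements for which
$k\ge k_0$. The state is then $\sum_{y\in\mathcal Y}\ket y\ket{v_y}$
with $\mathcal Y\subseteq\{+,-\}^n$. Under the product distribution
$(1-x,x)$, each $y\in\mathcal Y$ has probability $2^{S-n}\ge2^{k_0-n}$.
Hence $|\mathcal Y|\le2^{n-k_0}$.

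The actual key is read in the conjugate basis. Each result leaves a
vector $2^{-n/2}\sum_y\pm\ket{v_y}$. By the Cauchy--Schwarz inequality,
its density operator is at most $2^{-k_0}\sum_y\proj{v_y}$
(cf.~Ref.~\cite{BF}). The probability that $k\ge k_0$ and Eve guesses
the sifted key is therefore at most $2^{-k_0}$. The classical messages
multiply this by at most $2^{L+L_v}$. The bound also holds on the
smaller event that Bob accepts with a correct string, because his
counts are then the true ones. The leftover hash lemma \cite{LHL}
states that hashing a subnormalized state with guessing probability $g$
to $\ell$ bits gives distance at most $\frac12\sqrt{2^\ell g}$ from a
uniform independent key. By Eq.~(\ref{length}) this is at most
$\varepsilon_1$. Restoring the removed component in the real and ideal
states adds $2\sqrt{\varepsilon_0}$. Acceptance of a wrong string has
probability at most $2^{-L_v}$. This completes the proof.

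We now derive the asymptotic rate. Let $p$ be the error rate of the
sifted key and $h$ the binary entropy. Suppose that $q\le e^{-\mu}$,
and that the observed frequencies define an angle
$\Delta\in[0,\pi/2)$ through
\begin{equation}
\cos\Delta=\frac{s+f-w}{2\sqrt{sf}} .
\end{equation}
For a probability vector $\omega=(\omega_+,\omega_-,\omega_t)$, put
$H(\omega)=\sup_x\sum_z\sigma_z\omega_z$. This convex function equals
$(1-\omega_t)[1-h(\omega_-/(1-\omega_t))]$ if $\omega_-<\omega_+$, and
it is zero otherwise. The key per pulse can approach
\begin{equation}
\begin{gathered}
R=\frac s2\Bigl[H_*-\frac{h(p)}{1-p}\Bigr],\\
H_*=\min\Bigl\{H(\omega):
\sum_z\sqrt{\omega_z\lambda_z}\ge\cos\Delta\Bigr\}.
\end{gathered}
\label{rate}
\end{equation}

Indeed, with $\alpha\propto N^{-1/2}$ the second line of Eq.~(\ref{k})
is $O(\sqrt N)$. Error correction costs $h(p)$ for each of the
$Ns/[2(1-p)]$ sifted bits. For fixed $x$, consider the convex problem
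of minimizing $\sum_z\sigma_zs_z$ over $s_z\ge0$, subject to
$\sum_zs_z=s$ and $\sum_z(\sqrt{s_z}-\sqrt{f\lambda_z})^2\le w$. With
$s_z=s\omega_z$ these are the constraints in Eq.~(\ref{rate}). By the
equality case of Eq.~(\ref{square}), the bracket in Eq.~(\ref{k}) is
the Lagrange dual function, with multipliers $A$ and $B$. For
$\Delta>0$ the problem is strictly feasible, so there is no duality
gap. The objective is linear in $\omega$, which ranges over a compact
convex set, and concave in $x$. The supremum over $x$ thus commutes
with the minimum \cite{Sion}, and the bracket approaches $sH_*$. The
case $\Delta=0$ follows by continuity, since the bracket decreases
with $w$.

There is also a closed form. Define $\varphi\in[0,\pi/2]$ by
$\sin^2\varphi=\lambda_-+\lambda_t/2$. If $\varphi+\Delta\le\pi/4$,
then
\begin{equation}
H_*\ge1-h\bigl(\sin^2(\varphi+\Delta)\bigr),
\label{closed}
\end{equation}
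with equality in layout II. To see this, split the outcome $t$ equally
between $+$ and $-$ in both $\omega$ and $\lambda$. The overlap in
Eq.~(\ref{rate}) cannot decrease, so
$\omega_-+\omega_t/2\le\sin^2(\varphi+\Delta)$. Concavity of $h$ gives
$H(\omega)\ge1-h(\omega_-+\omega_t/2)$. In II the bound is attained at
$\omega_t=0$ and $\omega_-=\sin^2(\varphi+\Delta)$.

Equation~(\ref{rate}) is tight at high loss. Take ideal polarization
optics and no dark counts. Fix $\mu$, $T$, $p$, $s/f$ and $w/f$, and
let $\nu\to0$ and $q\to0$. Let $j$ be the launched polarization, and
set $\theta=0$ in II. Choose any $\omega$ with
$\sum_z\sqrt{\omega_z\lambda_z}=\cos\Delta$ and $\omega_-<\omega_+$,
taking $\omega_t=0$ in II. We write the launched state $\phi_j$ and a
target state $\psi_j$ as
\begin{equation}
\begin{aligned}
\phi_j&=\sqrt{\lambda_+}\,u+(-1)^j\sqrt{\lambda_-}\,v
+\sqrt{\lambda_t}\,t_j,\\
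\psi_j&=\sqrt{\omega_+}\,u+(-1)^j\sqrt{\omega_-}\,v
+\sqrt{\omega_t}\,t_j .
\end{aligned}
\end{equation}
In II, $u$ and $v$ are the normalized vectors $\phi_0\pm\phi_1$. In I,
$u$ is the vacuum, $t_j$ is the normalized non-vacuum part of $\phi_j$,
and $v$ is an additional orthogonal state held by Eve. Let $g_0,g_1$ be
two more orthogonal unit vectors, and put $s'=sp/(1-p)$ and
\begin{equation}
\chi_j=\phi_j-\sqrt{s/f}\,\psi_j,\quad
\chi_j'=\phi_j-\sqrt{s'/f}\,g_j .
\end{equation}
Eve keeps the pulse. With $\kappa^2=f/T$, she makes the joint state of
her memory and the admitted mode equal to
\begin{equation}
\phi_j\ket{\vac}+\kappa e^{i\theta}\chi\ket{1}+o(\kappa),
\label{attack}
\end{equation}
where $\chi=\chi_j$ if $a=b$ and $\chi=\chi_j'$ otherwise.

She can do so without knowing the parity. In II she attaches $\chi_j$
to a photon of polarization $1-j$, and $\chi_j'$ to one of polarization
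$j$. This defines a linear map $\mathcal L$, because $\phi_0$ and
$\phi_1$ are linearly independent. In I she attaches
$e^{i\theta}\chi_j$ to a photon that bypasses Bob. She attaches
$e^{i\theta}(\chi_j'-\chi_j)$ to a photon of polarization $j$ sent
through his station, and merges the two paths on a beam splitter. These
vectors contain only harmonics $e^{im\theta}$ with $m\ge1$. She can
therefore define $\mathcal L$ without knowing $\theta$: it maps the
$m$-photon term of $\phi_j$ to the $m$th harmonic. In either layout she
applies the isometry
$(1\oplus\kappa\mathcal L)(1+\kappa^2\mathcal L^\dagger\mathcal L)^{-1/2}$,
with $\mathcal L$ rescaled to offset fixed losses.
Equation~(\ref{attack}) omits the branches where her photon is lost or
blocked. They have probability $O(\nu)$, so they change Alice's click
probabilities by $O(\nu^2)$ and give $q=O(\nu)$.

To leading order, a click of D$_2$ leaves Eve with
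$\sqrt f(\phi_j-\chi)$, up to a phase. This is $\sqrt s\,\psi_j$ in
matched rounds and $\sqrt{s'}g_j$ in the others. Light is admitted in a
matched round with probability $\kappa^2\|\chi_j\|^2=w/T$, and
$\Lambda\to T$. The attack thus reproduces $s$, $p$ and $w$. Eve knows
every erroneous bit. In I the average over $\theta$ removes the
coherence between $t_j$ and $u,v$, and $t_j$ reveals $j$. In both
layouts the remaining two pure states have overlap
$(\omega_+-\omega_-)/(\omega_++\omega_-)$. Her conditional entropy for
a correct bit is therefore $H(\omega)$. If $H_*>0$, convexity puts the
minimizer in Eq.~(\ref{rate}) on the boundary of the constraint, so she
may choose it (in II, the one given above). The Devetak--Winter rate
\cite{DW} for Alice's sifted key then equals $R$ to leading order. A
better rate needs other data or other post-processing.

These formulas show how far the passive PNS estimate of Ref.~\cite{Ren}
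extends. In a noiseless round trip, $p=w=0$, $s=f$ and $q\le\eta\mu$.
For $\mu\le0.35$ we get
\begin{equation}
R\ge\frac f2\,e^{-\mu}\bigl[1-h(\eta\mu e^{\mu})\bigr]>0
\end{equation}
at every loss. As $\eta\to0$, Eve's share of the sifted key under
\emph{any} attack is at most $1-e^{-\mu}$, the passive value. (The
50\% loss limit of Ref.~\cite{Li} concerns a local arm that is not
attenuated to match the channel.) With imperfect blocking, however, the
passive value is not a bound. Let a fraction $\xi$ of the blocked light
leak through without interfering. At high loss $s/f=1+\xi$ and
$w/f=\xi$, so $\tan^2\Delta=\xi$. Take $\mu=0.05$ and the extinction
$\xi=1/30.5$ reported in Ref.~\cite{Ren}. Our attack with $\omega_-=0$
then reads 15\% of the correct bits, against 4.9\% for passive PNS.

The rate of any round trip is limited by the light that comes back.
Suppose that blocking replaces admitted light of mean photon number
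$\bar n$ by vacuum, and changes nothing else at the detectors. Purify
the state of that light and of Alice's station. Swapping the light with
a vacuum ancilla leaves the vacuum component fixed and maps the rest to
an orthogonal vector. It thus moves the state by at most
$\sqrt{2\bar n}$ in norm. For any measurement we then have
$|\sqrt s-\sqrt{s'}|\le\sqrt{2\bar n}$. The sifted probability
$Y=(s+s')/2$, which bounds the key rate, obeys
\begin{equation}
Y\le\frac{\bar n}{(\sqrt{1-p}-\sqrt p\,)^2}.
\label{ceiling}
\end{equation}
A single round trip to a passive Bob has $\bar n\le\mu\eta^2$ for every
source, single photons included. Hence $Y\le2\eta^2$ whenever
$\mu\le1$ and $p\le6.6\%$, even with perfect detectors. In the
noiseless layout II, by contrast, $(1-T)\nu=T\eta_d\eta\mu$, and
\begin{equation}
\lim_{\eta\to0}\frac R\eta=\frac{T\eta_d\,\mu}2
\Bigl[1-h\Bigl(\frac{1-e^{-\mu}}2\Bigr)\Bigr].
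\label{linear}
\end{equation}
This is $0.071\,T\eta_d$ at $\mu=0.46$. No repeaterless protocol has a
better scaling in $\eta$ \cite{PLOB}. For small $\mu$, where the
channel is almost always empty, Eq.~(\ref{linear}) approaches the
fraction $T/2$ of the ceiling (\ref{ceiling}) with
$\bar n=\eta_d\eta\mu$.

\begin{table}
\caption{Rate $R$ per pulse of layout II, evaluated from
Eqs.~(\ref{rate}) and (\ref{closed}) in the model of
note~\cite{Model}. The parameters are $\mu=0.1$, $\eta_d=0.5$,
$d_1=d_2=10^{-8}$, visibility 96.4\%, $\xi=10^{-3}$ and 0.2~dB/km. The
last column is the round-trip ceiling from Eq.~(\ref{ceiling}).}
\label{tab}
\begin{tabular}{ccccc}
\hline\hline
Length (km)&$p$&$H_*$&$R$&$2\eta^2$\\
\hline
100&6.7\%&0.664&$3.5\times10^{-5}$&$2\times10^{-4}$\\
150&6.7\%&0.665&$3.5\times10^{-6}$&$2\times10^{-6}$\\
200&7.0\%&0.665&$3.4\times10^{-7}$&$2\times10^{-8}$\\
250&9.7\%&0.666&$2.0\times10^{-8}$&$2\times10^{-10}$\\
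\hline\hline
\end{tabular}
\end{table}

The advantage survives noise. Table~\ref{tab} lists values of our
formulas at the visibility of Ref.~\cite{Ren}; they are not
measurements. At 150~km the secret rate of layout II already exceeds
the round-trip ceiling, and at 250~km it does so a hundredfold. At
200~km, Eq.~(\ref{length}) gives more than $1.39\times10^6$ bits from
$10^{13}$ pulses, with security parameter below $10^{-10}$
\cite{Finite}. For layout I with the losses, dark counts, visibility
and extinction of the 12.5-km experiment, Eq.~(\ref{closed}) gives
$R>2\times10^{-6}$ once $\mu$ is lowered to 0.02 \cite{Round}. We do
not certify the brighter run reported there. All these values assume
exact calibration. If $\nu$, $d_1$ and $d_2$ are constants known only
within intervals, the proof holds with the smallest $k$ and the largest
$M$ over those intervals. This matters in practice, because a relative
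uncertainty in $\nu$ enters $w$ like a leakage $\xi$ of the same order.

In conclusion, counterfactual QKD with laser pulses is composably
secure against coherent attacks within the stated device model. Its
protection comes from the fact that local light selects the key rounds,
and Alice's total count rate bounds any departure from this. The
resulting rate formula is attained by an explicit attack at high loss.
Replacing Bob's mirror by a phase-locked laser keeps the counterfactual
character of the laser scheme, and raises its rate from order $\eta^2$
to the optimal order $\eta$.

\begin{thebibliography}{99}
\bibitem{BB84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int.
Conf. on Computers, Systems and Signal Processing} (1984), p.~175.
\bibitem{BLMS} G. Brassard, N. L\"utkenhaus, T. Mor, and B. C. Sanders,
Phys. Rev. Lett. \textbf{85}, 1330 (2000).
\bibitem{Decoy} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901
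(2003); X.-B. Wang, \emph{ibid.} \textbf{94}, 230503 (2005); H.-K. Lo,
X. Ma, and K. Chen, \emph{ibid.} \textbf{94}, 230504 (2005).
\bibitem{Noh} T.-G. Noh, Phys. Rev. Lett. \textbf{103}, 230501 (2009).
\bibitem{EV} A. C. Elitzur and L. Vaidman, Found. Phys. \textbf{23},
987 (1993).
\bibitem{Ren} M. Ren, G. Wu, E Wu, and H. Zeng, Laser Phys.
\textbf{21}, 755 (2011), arXiv:1003.4621. Our $\mu$ is their
$\mu_{sl}$.
\bibitem{Exp} G. Brida \emph{et al.}, Laser Phys. Lett. \textbf{9}, 247
(2012); Y. Liu \emph{et al.}, Phys. Rev. Lett. \textbf{109}, 030501
(2012).
\bibitem{Yin10} Z.-Q. Yin, H.-W. Li, W. Chen, Z.-F. Han, and G.-C. Guo,
Phys. Rev. A \textbf{82}, 042335 (2010).
\bibitem{Yin12} Z.-Q. Yin \emph{et al.}, Phys. Rev. A \textbf{86},
022313 (2012).
\bibitem{Eff} Y. Sun and Q.-Y. Wen, Phys. Rev. A \textbf{82}, 052318
(2010); V. N. Rao and R. Srikanth, arXiv:2012.05157.
\bibitem{Zhang} S. Zhang, J. Wang, and C.-J. Tang, EPL \textbf{98},
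30012 (2012).
\bibitem{Li} Y.-B. Li, Q.-Y. Wen, and Z.-C. Li, arXiv:1312.1436.
\bibitem{Navas} C. Navas Merlo and J. C. Garcia-Escartin,
arXiv:2011.02693.
\bibitem{Rao} V. N. Rao, A. Banerjee, and R. Srikanth, Commun. Theor.
Phys. \textbf{75}, 065102 (2023).
\bibitem{Koashi} M. Koashi, Phys. Rev. Lett. \textbf{93}, 120501
(2004).
\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J.
Preskill, Quantum Inf. Comput. \textbf{4}, 325 (2004); H.-K. Lo and J.
Preskill, \emph{ibid.} \textbf{7}, 431 (2007).
\bibitem{Matsuura} T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi,
Nat. Commun. \textbf{12}, 252 (2021).
\bibitem{ZGK} Y. Zhang, S. Glancy, and E. Knill, Phys. Rev. A
\textbf{84}, 062118 (2011).
\bibitem{BF} N. J. Bouman and S. Fehr, in \emph{CRYPTO 2010}, p.~724.
\bibitem{LHL} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner,
IEEE Trans. Inf. Theory \textbf{57}, 5524 (2011). For
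infinite-dimensional side information see M. Berta, F. Furrer, and
V. B. Scholz, J. Math. Phys. \textbf{57}, 015213 (2016).
\bibitem{Sion} M. Sion, Pacific J. Math. \textbf{8}, 171 (1958).
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461},
207 (2005). The rate is $H(a|E)-H(a|b)$ per sifted bit.
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi,
Nat. Commun. \textbf{8}, 15043 (2017). The capacity is
$-\log(1-\eta)$ per mode.
\bibitem{Model}
We take $T=1/2$ and set $\nu$ equal to the admitted intensity for
$a\ne b$. Let $X(I_1,I_2)=(1-d_1)e^{-I_1}[1-(1-d_2)e^{-I_2}]$. For a
visibility $V$ due to mode mismatch, and leakage $\xi$ into an
orthogonal mode, $s=X(\nu(1+\xi)/2,\nu(1+\xi)/2)$,
$s'=X(\nu(1+V),\nu(1-V))$, $p=s'/(s+s')$ and
$w=\Lambda(1-e^{-\xi\nu})$. In Table~\ref{tab}, $\nu=0.05\eta$ and
$\varphi=0.2199$. The four rows have $\Delta=0.0323$, $0.0318$,
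$0.0316$ and $0.0310$.
\bibitem{Finite}
At 200~km, $f=2.5100\times10^{-6}$, $s=2.5125\times10^{-6}$ and
$w=2.511\times10^{-9}$. Choose $x=0.062$, $A=0.7$, $B=30$,
$\alpha=10^{-4}$, $\varepsilon_0=10^{-22}$, $\varepsilon_1=10^{-11}$
and $L_v=35$. Then $C_+=-0.2062$, $C_-=4.2356$ and $M<15.28$. The mean
of $n_C$ is $2.51\times10^7$. The mean of $k$ is
$(8.35-1.09)\times10^6$, with standard deviation below
$8\times10^4$. We take $k_0=6.9\times10^6$ and $L=5.5\times10^6$, which
is 1.1 times the Shannon limit.
\bibitem{Round}
We use a loop loss of 9~dB, $\eta=0.487$, $\eta_d=\eta_3=0.1$,
$V=0.964$, $\xi=1/30.5$, and dark-count probabilities $10^{-5}$,
$5\times10^{-6}$ and $1.5\times10^{-5}$. For $\mu=0.02$ the model gives
$s=1.35\times10^{-4}$, $p=0.0943$, $q=0.0100$, $\varphi=0.1417$ and
$\Delta=0.1787$. Thus $H_*>0.533$, while $h(p)/(1-p)<0.498$.
\end{thebibliography}
\end{document}
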